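\documentclass[11pt, a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Corollary}[equation]{Corollary}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\SP}{\mathrm{Sp}}
\newcommand{\Pin}{\mathrm{Pin}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Spinc}{\Spin^{c}}
\newcommand{\Spincm}{\Spin^{c_-}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\SW}{SW}
\newcommand{\X}{\hat{X}}
\newcommand{\hU}{\hat{\U}}
\newcommand{\hC}{\underline{\hat{\C}}}
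\newcommand{\hs}{\hat{\mathfrak{s}}}
\newcommand{\lR}{\ell_{\R}}
\newcommand{\deux}{\{\pm 1\}}
\newcommand{\qi}{\mathbf{i}}
\newcommand{\qj}{\mathbf{j}}
\newcommand{\qk}{\mathbf{k}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}
\title[Nonvanishing of the $\Pin^-(2)$-monopole invariant]{Real structures and the nonvanishing of the $\Pin^-(2)$-monopole invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Nakamura's theorem that the canonical $\Spincm$ structure of a real symplectic $4$-manifold without real points has $\Pin^-(2)$-monopole invariant $\pm1$.
The proof takes place on the quotient manifold and does not invoke Taubes' theorem.
Uniqueness and nondegeneracy of the solution both come from one inequality, which is derived from the Leibniz rule.
The two topological hypotheses of the original statement are not needed.
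\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Seiberg--Witten theory on symplectic $4$-manifolds rests on Taubes' theorem that the canonical $\Spinc$ structure has invariant $\pm1$ \cite{Taubes1,Taubes2}.
In the presence of an anti-symplectic involution one can count invariant solutions instead, as was done by Gayet \cite{Gayet} and Tian--Wang \cite{TW}.
For a free involution, these are the $\Pin^-(2)$-monopoles \cite{N1,N2} of the quotient, and Nakamura \cite{N3} proved the analogue of Taubes' theorem for them.
Related nonvanishing results appear in \cite{Gayet} and, for involutions with fixed points, in the recent work of Jo--Tagliente \cite{JT}.
All of these are deduced from Taubes' analysis of the ordinary equations.

In this paper we prove Nakamura's theorem directly from the definition of the invariant.

The setting is as follows.
Let $(X,\omega)$ be a closed connected symplectic $4$-manifold with a free involution $\iota$ satisfying $\iota^*\omega=-\omega$.
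Fix a compatible almost complex structure $J$ which anticommutes with $\iota_*$.
The metric $\omega(\cdot,J\cdot)$ and the orientation descend along $\pi\colon X\to\X=X/\iota$.
Put $\lR=X\times_{\deux}\R$.
Then $\omega$ descends to a closed self-dual form $\hat\omega\in\Omega^2(\X;\lR)$.
Dividing $K=\Lambda^{2,0}X$ and $K^{-1}=\Lambda^{0,2}X$ by $\kappa\mapsto\overline{\iota^*\kappa}$ gives $\R^2$-bundles $\hat K$ and $\hat K^{-1}$ over $\X$.

\begin{Theorem}\label{thm:main}
Up to isomorphism, $X\to\X$ carries exactly one canonical $\Spincm$ structure $\hs_0$.
If $b_+^\ell=\dim H^+(\X;\lR)\geq2$, then $\SW^{\Pin}(\X,\hs_0)=\pm1$.
\end{Theorem}

As in \cite{N3}, the value $\pm1$ means that the $\Z_2$-valued invariant is $1$, and that the integer invariant is $\pm1$ whenever it is defined.

\begin{Remark}\label{rem:hyp}
This is \cite[Theorem 1.1]{N3}, where it is stated under two further hypotheses:
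\begin{enumerate}
\item $w_2(\X)+w_2(\hat K)+w_1(\lR)^2=0$;
\item $\pi^*$ maps $H^1(\X;\Z_2)$ onto $H^1(X;\Z_2)$.
\end{enumerate}
We use neither. The first always holds, and the second can fail (\S\ref{sec:remarks}).
\end{Remark}

Replacing $\omega$ by $-\omega$ gives the invariant of the anti-canonical structure.

\begin{Corollary}\label{cor:anti}
If $b_+^\ell\geq2$, then $\SW^{\Pin}(\X,\hs_0\hat\otimes\hat K)=\pm1$.
\end{Corollary}

We indicate where the simplification lies.
In \cite{N3}, the structure $\hs_0$ is obtained by lifting a classifying map, correcting the lift twice by real line bundles, and recognizing $T\X$ from its characteristic classes.
Here it is read off from the frames adapted to $\hat\omega$.

The main saving is in the analysis.
Written out in full, the route through Taubes' theorem proves uniqueness of the solution on $X$, by the Weitzenb\"ock formula or the Dolbeault calculus of an almost K\"ahler manifold.
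It then needs a second estimate for the linearized operator (see e.g.\ \cite[\S2.2]{Jabuka}), the index formula for the dimension, and a passage to the invariant part.
We stay on $\X$ and use a single first-order formula, \eqref{eq:leibniz}.
It shows that the virtual dimension is $0$, with no appeal to the index theorem.
It also gives the inequality \eqref{eq:main}, which holds for \emph{every} configuration.
At a solution this inequality is the uniqueness statement, and its quadratic term at that solution is the nondegeneracy statement.
Riemannian curvature, Dolbeault operators and the Nijenhuis tensor do not appear.

Several ideas are borrowed.
The perturbation and the distinguished solution are Taubes' \cite{Taubes1,Taubes2}.
Restricted to solutions, \eqref{eq:main} is essentially his estimate, in the form found in the expositions \cite{Donaldson,Kot,HT}.
The group $\hU(2)$ and the embedding $\varepsilon$ below are from \cite{N3}.
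That $\iota$ lifts to the canonical $\Spinc$ structure with no topological hypothesis was observed, in another language, in \cite{Gayet} and \cite[\S2.2]{TW}.
Describing the structure by a unit spinor, and fixing the connection by the Dirac equation, follow Kronheimer--Mrowka \cite{KM} (see also \cite{Scorpan}); energy identities valid for all configurations are used there too.
The comparison of $d^*+d^+$ with a Dirac operator is familiar on K\"ahler surfaces (cf.\ \cite[\S3.2]{TW}).

\section{$\Spincm$ structures and adapted frames}\label{sec:structure}

\subsection{The bundle of adapted frames}
Let $e^0,\dots,e^3$ be dual to the basis $1,\qi,\qj,\qk$ of $\HH$, and put $\omega_0=e^0\wedge e^1+e^2\wedge e^3$.
The group $\SO(4)=(\SP(1)\times\SP(1))/\deux$ acts on $\HH$ by $v\mapsto q_+vq_-^{-1}$.
It acts on $\Lambda^+\cong\operatorname{Im}\HH$ through conjugation by $q_+$, and $\omega_0$ corresponds to a multiple of $\qi$.
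Thus the stabilizer of $\omega_0$ is $\U(2)$, and that of the pair $\{\pm\omega_0\}$ is
\[
\hU(2)=(\Pin^-(2)\times\SP(1))/\deux,\qquad \Pin^-(2)=\U(1)\cup\qj\,\U(1).
\]
A \emph{frame} is an oriented isometry from $\HH$ to a tangent space.
Identifying $T_xX$ with $T_{\pi(x)}\X$, we set
\[
\hat P=\{(x,p)\mid x\in X,\ p\text{ a frame at }\pi(x),\ p^*\omega_x=\omega_0\}.
\]
Since $\omega_{\iota x}=-\omega_x$, the frame $p$ determines $x$.
So $\hat P$ is the set of frames in which $\hat\omega$ reads $\pm\omega_0$, and this is a $\hU(2)$-reduction of the frame bundle of $\X$.
It has the following properties.
\begin{enumerate}
\item[(P1)] $\hat P/\U(2)=X$, and $\hat P\to X$ is the unitary frame bundle of $X$.
\item[(P2)] $\hat P/\Pin^-(2)$ and $\hat P/\SP(1)$ are the frame bundles of $\Lambda^-\X$ and $\hat K$.
\end{enumerate}
Both hold by construction, once $\hat K$ is identified with $\hat\omega^\perp\subset\Lambda^+\X$ by taking real parts.

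\subsection{Spinors}
We recall the conventions of \cite[\S\S3--4]{N1} and \cite[\S2]{N2}.
Let
\[
G=\Spincm(4)=(\SP(1)\times\SP(1)\times\Pin^-(2))/\deux.
\]
A $\Spincm$ structure on $X\to\X$ is a $G$-bundle $Q\to\X$, together with identifications of $Q/\Spinc(4)$ with $X$ and of $Q/\Pin^-(2)$ with the frame bundle.
Its spinor bundles $W^\pm$ are associated with the representations $\HH_\pm$ given by $[q_+,q_-,z]\phi=q_\pm\phi z^{-1}$.
They are modules over the flat bundle of fields
\[
\hC=X\times_{\deux}\C=\underline{\R}\oplus i\lR,
\]
where $-1$ acts on $\C$ by conjugation, and $i$ acts on $\HH_\pm$ as right multiplication by $-\qi$.
Over an open set on which a sheet of $\pi$ has been chosen, $\hC$ becomes $\C$ and we have an ordinary $\Spinc$ structure.
Local computations are therefore the usual ones.

A vector $v\in\HH$ acts by $\phi\mapsto\bar v\phi$ from $\HH_+$ to $\HH_-$, and by $\psi\mapsto-v\psi$ in the other direction.
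Hence a real $2$-form $\eta$ acts on $\HH_+$ by
\begin{equation}\label{eq:clifford}
\eta\cdot\phi=\bigl((\eta_{01}+\eta_{23})\qi+(\eta_{02}+\eta_{31})\qj+(\eta_{03}+\eta_{12})\qk\bigr)\phi.
\end{equation}
Clifford multiplication is extended linearly to $\hC$-valued forms.
In particular $i\omega_0\cdot\phi=-2\qi\phi\qi$.
This operator has eigenvalue $2$ on the span of $1,\qi$, and eigenvalue $-2$ on the span of $\qj,\qk$.

\subsection{The canonical $\Spincm$ structure}
The inclusion $\hU(2)\subset\SO(4)$ lifts to the embedding
\[
\varepsilon\colon\hU(2)\to G,\qquad [z,q]\mapsto[z,q,z],
\]
whose image is precisely the stabilizer of $1\in\HH_+$.

\begin{Definition}
A $\Spincm$ structure is \emph{canonical} if it is induced through $\varepsilon$ by a $\hU(2)$-bundle satisfying (P1) and (P2), and the $(+2)$- and $(-2)$-eigenbundles of $i\hat\omega$ on $W^+$ are $\hC$ and $\hat K^{-1}$.
\end{Definition}

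This is the definition of \cite[\S2.2]{N3}.
We have made explicit that the splitting $W^+=\hC\oplus\hat K^{-1}$ required there is the one induced by $\hat\omega$, as it is in \cite[\S3]{N3}.
(The sign of the eigenvalue on $\hC$ depends on the convention for the action of $i$.)

Since $\varepsilon^{-1}(\Spinc(4))=\U(2)$, the bundle $\hat P\times_\varepsilon G$ is a $\Spincm$ structure on $X\to\X$.
We call it $\hs_0$.

\begin{Proposition}\label{prop:canonical}
The structure $\hs_0$ is canonical.
Every $\Spincm$ structure which has a unit spinor $u$ with $i\hat\omega\cdot u=2u$ is isomorphic to $\hs_0$.
In particular, so is every canonical one.
\end{Proposition}

\begin{proof}
For $\hs_0$, the fixed vector $1\in\HH_+$ defines a unit spinor $u$, and the $(+2)$-eigenbundle is $\hC u$.
By \eqref{eq:clifford}, the form $(e^0-ie^1)\wedge(e^2-ie^3)$ sends $1$ to $4\qj$.
So $\kappa\mapsto\kappa\cdot u$ identifies $\hat K^{-1}$ with the $(-2)$-eigenbundle.

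Now let $Q$ be any structure with such a spinor $u$.
As $G$ is transitive on the unit sphere of $\HH_+$, the points of $Q$ at which $u$ reads $1$ form a $\hU(2)$-bundle $P$, and $Q=P\times_\varepsilon G$.
A point of $P$ projects to a point $x\in X$ and to a frame $p$.
The self-dual form $\eta=p^*\omega_x$ satisfies $i\eta\cdot1=2$, so $\eta=\omega_0$ by \eqref{eq:clifford}.
The two projections thus give an equivariant map $P\to\hat P$, which must be an isomorphism.
It extends to an isomorphism $Q\cong\hat P\times_\varepsilon G$ respecting both projections.
\end{proof}

\section{Monopoles on real symplectic $4$-manifolds}\label{sec:proof}

From now on we work on $\X$ with the structure $\hs_0$ and its unit spinor $u$.
We write $\langle\ ,\ \rangle$ for the pointwise \emph{real} inner product, $(\ ,\ )$ for its integral, and $\|\ \|$ for the $L^2$ norm.

\subsection{The canonical connection}
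In an adapted frame $u=1$.
The formulas for Clifford multiplication then show that $\xi\mapsto\xi\cdot u$ gives isomorphisms
\begin{equation}\label{eq:iso}
\Lambda^1\otimes i\lR\cong W^-,\qquad(\Lambda^0\oplus\Lambda^+)\otimes i\lR\cong W^+.
\end{equation}
They also show that $\langle i\eta\cdot u,u\rangle\,d\mathrm{vol}=\eta\wedge\hat\omega$ for $\eta\in\Omega^2(\lR)$.
Since $\hat\omega$ is closed, Stokes' theorem gives
\begin{equation}\label{eq:stokes}
(da\cdot u,u)=0\qquad\text{for all }a\in\Omega^1(i\lR).
\end{equation}
This is our only use of $d\omega=0$.

A connection $A$ on the characteristic $\OO(2)$-bundle $Q/\Spin(4)$ determines a covariant derivative and a formally self-adjoint Dirac operator $D_A$ on $W^+\oplus W^-$.
The other connections are $A+2a$ with $a\in\Omega^1(i\lR)$.
Passing to $A+2a$ adds $a$ to the covariant derivative, and so adds $a\cdot u$ to $D_Au$.
By \eqref{eq:iso}, there is exactly one connection $A_0$ with
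\[
D_{A_0}u=0.
\]
Let $\nabla$ and $D$ be its covariant derivative and Dirac operator.
Put $D_a=D_{A_0+2a}$, and put $d_a=d+a\wedge{}$ on $\hC$-valued forms.
For $\xi=\sum\xi_je^j\in\Omega^1(\hC)$ in a local orthonormal frame, write $\nabla_\xi u=\sum\xi_j\nabla_ju$.

\begin{Lemma}\label{lem:leibniz}
For $\alpha\in\Omega^0(\hC)$ and $\xi\in\Omega^1(\hC)$, we have $D_a(\alpha u)=d_a\alpha\cdot u$ and
\begin{equation}\label{eq:leibniz}
D_a(\xi\cdot u)=(d_a^*\xi+d_a\xi)\cdot u-2\nabla_\xi u.
\end{equation}
Moreover, $\nabla_\xi u$ is pointwise orthogonal to $\hC u$.
\end{Lemma}

\begin{proof}
For any $\hC$-valued form $\zeta$, the Leibniz rule reads
\[
D_a(\zeta\cdot u)=(d_a^*\zeta+d_a\zeta)\cdot u+\sum e^j\cdot\zeta\cdot\nabla_ju.
\]
Both formulas follow, because $Du=0$ and $e^j\cdot\xi=-\xi\cdot e^j-2\xi_j$.

Let $b\in\Omega^1(i\lR)$.
Apply \eqref{eq:leibniz} with $a=0$ and $\xi=b$, and pair it with $u$.
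The left side gives $(b\cdot u,Du)=0$.
On the right, $d^*b$ contributes nothing because it is imaginary, and $db$ contributes nothing by \eqref{eq:stokes}.
Hence $(\nabla u,b\otimes u)=-(\nabla_bu,u)=0$ for all $b$, that is, $\nabla_ju\perp i\lR u$.
Also $\nabla_ju\perp u$, since $|u|=1$.
So each $\nabla_ju$ lies in $(\hC u)^\perp$, which is a $\hC$-submodule.
\end{proof}

\subsection{The equations}\label{subsec:eq}
The $\Pin^-(2)$-monopole equations with perturbation $\mu\in\Omega^+(i\lR)$ are
\[
D_A\Phi=0,\qquad\tfrac12F_A^+=q(\Phi)+\mu.
\]
Here $q(\Phi)\in\Omega^+(i\lR)$ is the form which acts on $W^+$ as $\Phi\Phi^*-\frac12|\Phi|^2$.
The gauge group consists of the unit sections $f$ of $\hC$, acting by $(A,\Phi)\mapsto(A-2f^{-1}df,f\Phi)$.
Linearizing the action and the equations at a solution gives an elliptic complex, with cohomology $H^0,H^1,H^2$.
Discarding terms of order zero, we see that the virtual dimension $\dim H^1-\dim H^0-\dim H^2$ is
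\begin{equation}\label{eq:dim}
\ind\bigl(D\colon\Gamma(W^+)\to\Gamma(W^-)\bigr)+\ind\bigl(d^*+d^+\colon\Omega^1(i\lR)\to(\Omega^0\oplus\Omega^+)(i\lR)\bigr).
\end{equation}
By elliptic regularity, it suffices to consider smooth configurations.

All we take from the general theory is that the invariant is well defined \cite[\S2]{N2}, in the following sense.
Suppose that $b_+^\ell\geq2$ and that the virtual dimension is $0$.
Choose any metric and $\mu$ for which every solution has $\Phi\not\equiv0$ and $H^2=0$.
Then $\SW^{\Pin}$ is the number of gauge orbits of solutions, counted modulo $2$, or with signs when the integer invariant is defined.

Following Taubes, we take $\mu=\frac12F_{A_0}^+-rq(u)$ with $r$ a large constant.
Any
\[
r\geq1+4\max|\nabla u|^2
\]
will do.
In the variables $A=A_0+2a$ and $\Phi=\sqrt r\,\phi$, the equations become
\begin{equation}\label{eq:monopole}
D_a\phi=0,\qquad d^+a+r\bigl(q(u)-q(\phi)\bigr)=0,
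\end{equation}
and $(a,\phi)=(0,u)$ is a solution.

\subsection{The inequality}
Write $\phi=\alpha u+\beta$, where $\alpha\in\Omega^0(\hC)$ and $\beta\perp\hC u$.
Define two sections of $W^-\oplus W^+$ by
\begin{align*}
\cF(a,\phi)&=D_a\phi\ \oplus\ \bigl(da+r(q(u)-q(\phi))\bigr)\cdot u,\\
\cT(a,\phi)&=D_a(\alpha u)\ \oplus\ (u-\bar\alpha\phi).
\end{align*}
Since $da\cdot u=d^+a\cdot u$, the map $\cF$ is the left side of \eqref{eq:monopole} followed by a fixed linear map.
Both $\cF$ and $\cT$ vanish at $(0,u)$.

\begin{Proposition}\label{prop:main}
Every configuration $(a,\phi)$ satisfies
\begin{equation}\label{eq:main}
\|d_a\alpha\|^2+\bigl\|1-|\alpha|^2\bigr\|^2+\|\beta\|^2\leq2\bigl(\cF(a,\phi),\cT(a,\phi)\bigr).
\end{equation}
\end{Proposition}

\begin{proof}
Put $\xi=d_a\alpha$, so that $d_a\xi=\alpha\,da$.
By Lemma~\ref{lem:leibniz},
\[
(D_a\phi,D_a(\alpha u))=(\phi,D_a(\xi\cdot u))=\|\xi\|^2+(\bar\alpha\phi,da\cdot u)-2(\beta,\nabla_\xi u).
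\]
In view of \eqref{eq:stokes}, this says that
\begin{equation}\label{eq:first}
(D_a\phi,D_a(\alpha u))+(da\cdot u,u-\bar\alpha\phi)=\|\xi\|^2-2(\beta,\nabla_\xi u).
\end{equation}
Put $w=1-|\alpha|^2$.
From $q(\phi)\cdot u=\bar\alpha\phi-\frac12|\phi|^2u$ we get
\[
(q(u)-q(\phi))\cdot u=\tfrac12(w+|\beta|^2)u-\bar\alpha\beta,\qquad u-\bar\alpha\phi=wu-\bar\alpha\beta.
\]
The inner product of these two spinors is $\frac12w^2+\frac12(1+|\alpha|^2)|\beta|^2$.
Adding $r$ times its integral to \eqref{eq:first}, we obtain
\[
2(\cF,\cT)\geq2\|\xi\|^2-4(\beta,\nabla_\xi u)+r\|w\|^2+r\|\beta\|^2.
\]
Finally, $4|\langle\beta,\nabla_\xi u\rangle|\leq|\xi|^2+4|\nabla u|^2|\beta|^2\leq|\xi|^2+(r-1)|\beta|^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first assertion is Proposition~\ref{prop:canonical}.
For the second, we show that the moduli space of \eqref{eq:monopole} is a single regular point.

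\emph{There is one orbit of solutions.}
At a solution $\cF=0$, so \eqref{eq:main} gives $\beta=0$, $|\alpha|=1$ and $a=-\alpha^{-1}d\alpha$.
Thus $\alpha$ is a gauge transformation, and it carries $(0,u)$ to $(a,\phi)$.
In particular, there are no reducible solutions.

\emph{At $(0,u)$ we have $H^1=0$.}
Let $(\dot a,\dot\phi)$ solve the linearized equations, with $\dot\phi=\dot\alpha u+\dot\beta$.
Along the line $(t\dot a,u+t\dot\phi)$, both $\cF$ and $\cT$ are polynomials in $t$, with $\cF=O(t^2)$ and $\cT=O(t)$.
Divide \eqref{eq:main} by $t^2$ and let $t\to0$.
The result is
\[
\|d\dot\alpha+\dot a\|^2+\|2\operatorname{Re}\dot\alpha\|^2+\|\dot\beta\|^2\leq0.
\]
So $\dot\alpha\in\Omega^0(i\lR)$, and $(\dot a,\dot\phi)=(-d\dot\alpha,\dot\alpha u)$ is tangent to the gauge orbit.

\emph{The virtual dimension is $0$.}
By \eqref{eq:leibniz} with $a=0$, the isomorphisms \eqref{eq:iso} turn $d^*+d^+$ into $D\colon\Gamma(W^-)\to\Gamma(W^+)$, up to a term of order zero.
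This is the adjoint of the first operator in \eqref{eq:dim}, so the two indices cancel.

As $u$ vanishes nowhere, $H^0=0$.
The last two steps then give $H^2=0$.
By \S\ref{subsec:eq}, $\SW^{\Pin}(\X,\hs_0)=\pm1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:anti}]
The structure $\hs_0\hat\otimes\hat K$ has positive spinor bundle $W^+\otimes_{\hC}\hat K=\hat K\oplus\hC$, and $-i\hat\omega$ acts on the second summand as $2$.
By Proposition~\ref{prop:canonical}, it is the canonical structure of $(X,-\omega,\iota)$.
Now apply Theorem~\ref{thm:main}.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

We return to the hypotheses listed in Remark~\ref{rem:hyp}.

\subsection{The first hypothesis}
The form $\hat\omega$ splits $\Lambda^+\X$ as $\lR\oplus\hat K$.
Since $w_1(\hat K)=w_1(\lR)$, the Whitney formula gives
\[
w_2(\X)=w_2(\Lambda^+\X)=w_2(\hat K)+w_1(\lR)^2.
\]
So (1) is automatic.

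\subsection{An example violating the second hypothesis}
Let $X=\C^2/(\Z+i\Z)^2$ with its standard K\"ahler form, and let $\iota(z_1,z_2)=(\bar z_1+\frac12,\bar z_2)$.
The circle $\{(t,0)\mid t\in\R/\Z\}$ is nonzero in $H_1(X;\Z_2)$.
It covers its image in $\X$ twice, so every class in $\pi^*H^1(\X;\Z_2)$ vanishes on it, and (2) fails.
On the other hand, $H^+(\X;\lR)$ is spanned by $\omega$ and $\operatorname{Im}(dz_1\wedge dz_2)$.
Hence $b_+^\ell=2$, and Theorem~\ref{thm:main} gives $\SW^{\Pin}(\X,\hs_0)=\pm1$.

\end{document}
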